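\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
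\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Cauchy}{\operatorname{Cauchy}}
\newcommand{\Kar}{\operatorname{Kar}}
\newcommand{\Calk}{\operatorname{Calk}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\mathcal Tor}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\form}{\mathrm{form}}
\DeclareMathOperator*{\colim}{colim}
\setlist[enumerate]{leftmargin=*,itemsep=2pt,topsep=5pt,label=\textup{(\roman*)}}
\title[Short proofs for solid completion]{Short proofs for solid categorical completion and Serre duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Gao's theorems on solid categorical completion over $\Z$ and $\F_p$.
Formal perfect complexes on a smooth proper scheme are identified with an enriched Cauchy completion by checking its defining properties, without realizing them as modules over a solid structure sheaf.
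Serre duality on the puncture is obtained by localizing a single fiber sequence, without traces or a compatibility square.
A Fredholm argument shows that Cauchy completion commutes with passage to the puncture.
This extends the comparison with the geometric puncture, previously known for Cartier divisors and smooth centers over $\F_p$, to every closed subscheme over either ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed subscheme $Z\subseteq X$ determines a formal neighborhood $\widehat X_Z$ and a subcategory $\Perf_Z(X)\subset\Perf(X)$.
Efimov's categorical completion uses the subcategory to recover morphisms between perfect complexes restricted to the neighborhood \cite{EfimovCompletion}.
It forgets the adic topology on these morphisms, and its thick envelope can miss some formal perfect complexes \cite{EfimovInfinity}.
Gao \cite{Gao} showed that both defects disappear if one computes morphisms in solid modules and then takes the enriched Cauchy completion.
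The same paper proves Serre duality on the resulting puncture and, in two cases, compares it with the geometric puncture.

We give shorter proofs of these three results, which are Theorems~1.1--1.3 of \cite{Gao}.
The first two are proved as stated there, and the third in greater generality.
We use the definitions of \cite{Gao} and assume none of its results.

\subsection{Formal perfect complexes as Cauchy modules}

Throughout, $k=\Z$ or $\F_p$, and $\cV=\mathcal D((k,\Z)_\square)$ is the derived category of solid $k$-modules.
The discrete embedding $\delta:\mathcal D(k)\to\cV$ is fully faithful and symmetric monoidal, and its right adjoint $\Gamma$ is evaluation at a point.
For a small $\cV$-enriched category $\cB$, let $\Mod_\cB$ be its category of right modules, with representables $h_b=\cB(-,b)$.
Call an enriched functor \emph{cocontinuous} if it preserves colimits and tensors with objects of $\cV$.
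An object $P$ of a presentable $\cV$-linear category is \emph{Cauchy} if the $\cV$-valued functor $\sHom(P,-)$ is cocontinuous.
The Cauchy objects of $\Mod_\cB$ form the enriched category $\Cauchy(\cB)$, and $\cB$ is \emph{Cauchy complete} if they are all representable.

Let $\cC$ be a small stable idempotent-complete $k$-linear category, and let $\cT\subset\cC$ be thick.
Applying $\delta$ to mapping complexes gives $\cV$-categories $\delta\cC$ and $\delta\cT$.
The \emph{solid completion} $\widehat{\cC}^\square_\cT$ is the full enriched subcategory of $\Mod_{\delta\cT}$ on the modules
\[
 \delta r_P=\delta\cC(-,P)|_\cT,\qquad P\in\cC.
\]
For a closed subscheme $Z=V(\cI)$ of a $k$-scheme $X$, write $i_n:Z_n=V(\cI^n)\hookrightarrow X$.
The category $\Perf(\widehat X_Z)=\lim_n\Perf(Z_n)$ is enriched over $\cV$ by
\begin{equation}\label{eq:formal-homs}
 \sHom_{\widehat X_Z}(L,M)=\lim_n\delta\Hom_{Z_n}(L_n,M_n).
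\end{equation}

\begin{theorem}\label{thm:cauchy}
For every smooth proper $k$-scheme $X$ and every closed subscheme $Z\subseteq X$, there is a canonical $\cV$-enriched equivalence
\[
 \Cauchy\bigl(\widehat{\Perf(X)}{}^\square_{\Perf_Z(X)}\bigr)\simeq\Perf(\widehat X_Z)
\]
under which the module represented by $P\in\Perf(X)$ corresponds to $(i_n^*P)_n$.
\end{theorem}

The proof in \cite[\S\S~7.1--7.2]{Gao} passes through a third category, the modules over a solid structure sheaf on $X$.
It shows that this sheaf is an idempotent algebra, builds a symmetric monoidal realization of formal complexes, and compares two completion monads.
It then reconstructs each Cauchy module from its reductions by a derived completeness argument.
We need none of these steps.
Formula~\eqref{eq:formal-homs} presents $\Perf(\widehat X_Z)$ as a limit of Cauchy complete categories, so it is Cauchy complete for formal reasons.
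What remains is to compute one mapping object and one coend.
We keep four ingredients of the original proof: discreteness of Cauchy modules over a discrete category, the solid product formula, smoothness of the diagonal, and the pro-vanishing of Tor sheaves.
The auxiliary statements about the solid structure sheaf in \cite[Theorem~7.4]{Gao} are not reproved.

\subsection{Duality on the puncture}

Let $\cH\subset\Mod_{\delta\cT}$ be the thick closure of $\widehat{\cC}^\square_\cT$.
It contains $\delta\cT$ as the representable modules.
With the enriched quotient recalled in \S~\ref{subsec:quotient}, put
\[
 \cQ_0=\cH/\delta\cT,\qquad
 \cQ=\Cauchy(\cQ_0),\qquad
 \cQ_\form=\Kar\bigl(\Cauchy(\cH)/\delta\cT\bigr).
\]
There is a fully faithful functor $\iota_\form:\cQ_\form\to\cQ$.
Write $\D=\sHom(-,\delta k)$ for duality in $\cV$.
The category $\cC$ is \emph{proper} if its mapping complexes are perfect over $k$.
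An autoequivalence $S$ is a \emph{coherent Serre autoequivalence} if it comes with a bimodule equivalence $\Hom_k(\cC(x,y),k)\simeq\cC(y,Sx)$.

\begin{theorem}\label{thm:serre}
Let $\cC$ be proper, with a coherent Serre autoequivalence $S$ such that $S(\cT)=\cT$.
Then $S$ induces an autoequivalence $\overline S$ of $\cQ$ preserving $\cQ_0$ and $\cQ_\form$, and
\[
 \D\,\cQ(P,R)\simeq\cQ(R,\overline SP)[-1]
\]
as $\cV$-valued $\cQ$-bimodules.
\end{theorem}

Duality on a quotient with a shift by $-1$ goes back to Amiot \cite{Amiot}, with dg versions due to Keller--Liu \cite{KL} and Hanihara--Liu \cite{HL}.
As in \cite[\S~4]{Gao}, we dualize the cofiber sequence that defines the quotient and identify its terms by solid biduality.
The original proof then identifies the dualized map as well.
This requires a cyclic trace identity, equivariant twisted duals, and coherent homotopies on a double bar construction, followed by a separate extension to Cauchy objects.
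Our observation is that the map is irrelevant, because localization annihilates its source.

\subsection{Comparison with the geometric puncture}

Hennion--Porta--Vezzosi \cite{HPV} define $\Perf(\widehat X_Z\setminus Z)$ by gluing the categories $\Perf(\Spec\widehat R\setminus Z)$ over the affine opens $\Spec R\subset X$.
We use the same definition over $\Z$.

\begin{theorem}\label{thm:puncture}
Let $X$ be smooth and proper over $k$, let $Z\subseteq X$ be any closed subscheme, and take $\cC=\Perf(X)$ and $\cT=\Perf_Z(X)$.
Then $\iota_\form$ is an enriched equivalence, and
\[
 \Gamma\cQ\simeq\Perf(\widehat X_Z\setminus Z).
\]
The functor $\iota_\form$ is also an equivalence for every pair $(\cC,\cT)$ as in Theorem~\ref{thm:serre}.
\end{theorem}

In \cite{Gao} this is proved for $k=\F_p$ and $Z$ Cartier or smooth, using Andreychev's theorems on Huber pairs \cite{Andreychev} and a blowup.
We lift a Cauchy object of the quotient, up to retract, to the cone of a Fredholm morphism.
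The model is the theorem of Clausen--Scholze that the cone of $1-f$ is dualizable for a trace-class endomorphism $f$ of a compact object \cite[Lecture~IX]{CS}.
To our knowledge, the resulting lifting statement, Theorem~\ref{thm:lifting}, and the additional cases of Theorem~\ref{thm:puncture} are new.

\subsection*{Conventions}
Categories are $\infty$-categories, operations are derived, and grading is cohomological.
We bound the size of profinite sets, and of the index sets $J$ below, by a strong limit cardinal larger than the given data, so that $\cV$ is presentable.
An object of $\cV$ is \emph{discrete} if it lies in the image of $\delta$, and a module is discrete if all its values are.
For a right $\cB$-module $W$ and a left $\cB$-module $U$, we write $W\otimes_\cB U=\int^bW(b)\otimes U(b)$.

\subsection*{Structure of the paper}
In \S~\ref{sec:cauchy}, we collect the facts about solid coefficients, Cauchy modules, and quotients.
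Theorems~\ref{thm:cauchy} and~\ref{thm:serre} are proved independently in \S\S~\ref{sec:formal} and~\ref{sec:serre}, and Theorem~\ref{thm:puncture} is proved in \S~\ref{sec:puncture}.

\section{Cauchy modules and quotients}\label{sec:cauchy}

\subsection{Solid coefficients}

Put $K_J=\prod_J\delta k$.
We use three results of Clausen--Scholze \cite[Proposition~5.7, Theorem~5.8, Corollary~6.1 and Proposition~6.3]{Scholze}, which pass from $\Z$ to $\F_p$ by extension of scalars.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $\cV$ is the derived category of an abelian category with exact sums and products, in which the $K_J$ are compact projective generators.
\item The natural map $K_J\otimes K_{J'}\to K_{J\times J'}$ is an equivalence.
\item The evaluation map $\bigoplus_J\delta k\to\D K_J$ is an equivalence.
\end{enumerate}
By (S1) and (S2), the functors $\Gamma$ and $\sHom(K_J,-)$ preserve colimits.
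By (S3), the natural map
\begin{equation}\label{eq:test}
 \textstyle\bigoplus_JV\longrightarrow\sHom(K_J,V)
\end{equation}
is therefore an equivalence for discrete $V$.
Conversely, suppose that~\eqref{eq:test} is an equivalence for all $J$.
Applying $\Gamma$ shows that $\delta\Gamma V\to V$ is inverted by every $\Hom(K_J,-)$, so $V$ is discrete.

Call a tower $(E_n)$ of perfect $k$-complexes \emph{bounded} if their cohomology lies in one finite interval of degrees.

\begin{lemma}\label{lem:tower}
For a bounded tower $(E_n)$, the object $\lim_n\delta E_n$ is compact in $\cV$.
For every compact $V\in\cV$, the map $V\otimes\lim_n\delta E_n\to\lim_n(V\otimes\delta E_n)$ is an equivalence.
\end{lemma}

\begin{proof}
The limit is the fiber of an endomorphism of the product, so it suffices to prove both claims for products.
As $k$ is a principal ideal domain, the $E_n$ are represented by finite free complexes in a common finite range of degrees.
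Filtering by degree, we may assume that they are finite free modules.
The product is then some $K_J$, which is compact.
The second claim is (S2) for $V=K_{J'}$, and these objects generate the compact objects as a thick subcategory.
\end{proof}

\subsection{Cauchy complete categories}

The category $\Mod_\cB$ is compactly generated by the objects $K_J\otimes h_b$, and each module has a presentation $N\simeq\int^bN(b)\otimes h_b$.
Cauchy modules are compact, since $\delta k$ is compact.
They are preserved by extension of scalars $f_!$ along an enriched functor, since restriction $f^*$ is cocontinuous.
We use two standard facts of enriched category theory \cite[\S~5.5]{Kelly}; for $\infty$-categories, see \cite[Proposition~5.49]{Heine} and \cite[Theorem~2.10]{RZ}, respectively.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item Every enriched functor out of $\Mod_\cB$ preserves the above presentation of a Cauchy module.
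Hence an enriched natural transformation that is invertible on representables is invertible on Cauchy modules.
\item Suppose that a small full subcategory $\cB$ of Cauchy objects generates a presentable $\cV$-linear category under colimits and tensors.
Then restricted Yoneda identifies that category with $\Mod_\cB$.
\end{enumerate}

The next lemma and its method are those of \cite[Lemmas~3.4 and~3.5]{Gao}.

\begin{lemma}\label{lem:discrete}
\leavevmode
\begin{enumerate}
\item Fix $b\in\cB$.
If $\cB(b,c)$ is discrete for all $c$, then $P(b)$ is discrete for every Cauchy module $P$.
\item If $\cC$ is small, stable, idempotent complete and $k$-linear, then $\delta\cC$ is Cauchy complete.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply (C1) to the map~\eqref{eq:test} with $V=N(b)$, viewed as a transformation in $N\in\Mod_\cB$.
For (ii), a Cauchy module $P$ is discrete by (i).
It is thus $\delta$ of the $\cC$-module $\Gamma P$, which is a filtered colimit of representables because $\cC$ is stable.
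By compactness, $P$ is a retract of a representable, and so is representable.
\end{proof}

The following formal lemma replaces the reconstruction argument of \cite{Gao}.
It also follows from the fact that Cauchy complete categories form a reflective subcategory \cite[Corollary~3.5]{RZ}.

\begin{lemma}\label{lem:limit}
A limit $\cF=\lim_n\cF_n$ of Cauchy complete $\cV$-categories is Cauchy complete.
\end{lemma}

\begin{proof}
Let $\pi_n:\cF\to\cF_n$ be the projections, and let $P$ be a Cauchy $\cF$-module.
The compatible Cauchy modules $\pi_{n!}P$ are represented by compatible objects $L_n\in\cF_n$, which define $L\in\cF$.
The unit $N\to\lim_n\pi_n^*\pi_{n!}N$ is invertible for representable $N$, because mapping objects in $\cF$ are limits of those in the $\cF_n$.
By (C1), we obtain $P\simeq\lim_n\cF_n(\pi_n(-),L_n)=h_L$.
\end{proof}

\subsection{Enriched quotients}\label{subsec:quotient}

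Let $j:\cS\to\cH$ be a fully faithful functor of small $\cV$-categories, and put
\[
 \cN=\ker(j^*:\Mod_\cH\to\Mod_\cS),\qquad q=\cofib(j_!j^*\to\id).
\]
Since $j^*j_!\simeq\id$, the functor $q$ is left adjoint to the inclusion of $\cN$, and both are cocontinuous.
The kernel of $q$ is generated under colimits and tensors by the $h_s$ with $s\in\cS$.
The objects $qh_x$ corepresent evaluation on $\cN$, so they are Cauchy generators of $\cN$.
Their mapping objects $B(x,y)=(qh_y)(x)$ fit into a cofiber sequence of $\cH$-bimodules
\begin{equation}\label{eq:quotient}
 I(x,y):=\int^{s\in\cS}\cH(x,s)\otimes\cH(s,y)\longrightarrow\cH(x,y)\longrightarrow B(x,y).
\end{equation}
The quotient $\cH/\cS$ is by definition the stable envelope of the $qh_x$ in $\cN$ \cite[Definition~3.6]{Gao}; compare \cite{Drinfeld}.

Take $\cS=\delta\cT$.
By (C2), we have $\Mod_{\cQ_0}\simeq\cN\simeq\Mod_\cQ$, and $\cQ$ consists of the Cauchy objects of $\cN$.
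Likewise $\cH$ and $\Cauchy(\cH)$ have the same modules.
Hence $\cQ_\form$ is the thick subcategory of $\cQ$ generated by the objects $qR$ with $R\in\Cauchy(\cH)$, and $\iota_\form$ is its inclusion.

Finally, restriction from $\cQ$-bimodules to $\cH$-bimodules is fully faithful.
Indeed, bimodules are cocontinuous endofunctors of the module category.
In these terms, restriction precomposes with the localization $q$ and postcomposes with the full inclusion $\cN\subset\Mod_\cH$.

\section{Perfect complexes on the formal neighborhood}\label{sec:formal}

Let $X$ be smooth and proper over $k$, and put
\[
 \cO_n=\cO_X/\cI^n,\qquad \cT=\Perf_Z(X),\qquad \cA=\delta\Perf(X),\qquad \cF=\lim_n\delta\Perf(Z_n).
\]
Thus $\cF$ is $\Perf(\widehat X_Z)$ with the enrichment~\eqref{eq:formal-homs}.
Write $P\mapsto\widehat P=(i_n^*P)_n$ for the restriction functor $\cA\to\cF$.
Since $X$ is regular of finite dimension, $i_{n*}$ sends perfect complexes into $\cT$.

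\subsection{Towers of infinitesimal neighborhoods}

By Grothendieck's formula \cite[Theorem~2.8]{Hartshorne}, the complex $\colim_m\cO_m^\vee$ is the local cohomology of $\cO_X$ along $Z$.
Consequently
\begin{equation}\label{eq:local}
 \colim_m\Hom_X(T,\cO_m^\vee\otimes P)\xrightarrow{\ \sim\ }\Hom_X(T,P)
 \qquad(T\in\cT,\ P\in\Perf(X)).
\end{equation}

\begin{lemma}\label{lem:pro}
Let $T\in\cT$, $P\in\Perf(X)$, and $M=(M_n)\in\cF$.
\begin{enumerate}
\item The map $T\to\{T\otimes\cO_m\}_m$ is an equivalence of pro-objects.
\item For fixed $n$, the map $\{i_n^*i_{m*}M_m\}_{m\geq n}\to M_n$ is an equivalence of pro-objects on $Z_n$.
\item The tower $\bigl(\Hom_X(P,i_{n*}M_n)\bigr)_n$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:local}, the two pro-objects in (i) corepresent the same functor on $\Perf(X)$.

For (ii), write $i_n^*i_{m*}M_m=(\cO_n\otimes_{\cO_X}\cO_m)\otimes_{\cO_m}M_m$.
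The cohomology sheaves of the first factor are $\cO_n$-modules, on which $\cO_m$ acts through $\cO_n$.
Its Postnikov filtration therefore induces a filtration, natural in $m$, with graded pieces
\[
 \Tor_a^{\cO_X}(\cO_n,\cO_m)\otimes_{\cO_n}M_n[a],\qquad 0\leq a\leq\dim X.
\]
The piece with $a=0$ is $M_n$.
For $a>0$, the Tor sheaves form a pro-zero system in $m$, by (i) with $T=\cO_n$.

For (iii), the complex $i_{n*}M_n$ has a finite filtration with graded pieces $(\cI^a/\cI^{a+1})\otimes_{\cO_1}M_1$.
Its cohomology sheaves are thus coherent and lie in the Tor-amplitude of $M_1$.
The claim follows because $X$ is proper and has finite cohomological dimension.
\end{proof}

\subsection{Identification of the Cauchy completion}

\begin{proof}[Proof of Theorem~\ref{thm:cauchy}]
The category $\cF$ is Cauchy complete by Lemmas~\ref{lem:discrete} and~\ref{lem:limit}.
We show that the solid completion is the full subcategory of $\cF$ on the objects $\widehat P$, and that the modules $h_{\widehat P}$ generate $\Mod_\cF$.
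By (C2), the solid completion and $\cF$ then have the same modules, and hence the same Cauchy modules.
This gives the stated equivalence.

\emph{Full faithfulness.}
Let $P,Q\in\Perf(X)$ and put $E=P^\vee\otimes Q$.
Then $\cF(\widehat P,\widehat Q)=\lim_n\delta\Hom_X(\cO_X,E\otimes\cO_n)$, so Lemma~\ref{lem:pro}(i) gives
\begin{equation}\label{eq:mixed}
 \delta\Hom_X(P,Q)\xrightarrow{\ \sim\ }\cF(\widehat P,\widehat Q)
 \qquad\text{if $P$ or $Q$ lies in $\cT$.}
\end{equation}
Therefore the restricted Yoneda functor $\rho:\cF\to\Mod_{\delta\cT}$ sends $\widehat P$ to $\delta r_P$, naturally in $P\in\cA$.
By~\eqref{eq:local}, we have $\delta r_P=\colim_mh_{T_m}$ with $T_m=\cO_m^\vee\otimes P$.
By Yoneda, the map induced by $\rho$ on $\cF(\widehat P,\widehat Q)$ is precomposition
\[
 \cF(\widehat P,\widehat Q)\longrightarrow\lim_m\cF(\widehat{T_m},\widehat Q)
 =\lim_n\lim_m\delta\Hom_X(\cO_X,E\otimes\cO_n\otimes\cO_m).
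\]
This is an equivalence by Lemma~\ref{lem:pro}(i) with $T=E\otimes\cO_n$.
Thus $\rho$ identifies the full subcategory on the $\widehat P$ with the solid completion, compatibly with the functors from $\cA$.

\emph{Generation.}
For $L,M\in\cF$, consider the right and left $\cA$-modules
\[
 \begin{aligned}
 W&=\cF(\widehat{(-)},M)=\lim_mW_m,& W_m&=\delta\Hom_X(-,i_{m*}M_m),\\
 U&=\cF(L,\widehat{(-)})=\lim_nU_n,& U_n&=\delta\Hom_{Z_n}(L_n,i_n^*(-)).
 \end{aligned}
\]
It suffices to prove that composition $W\otimes_\cA U\to\cF(L,M)$ is an equivalence.
Letting $L$ vary then gives $h_M\simeq\int^{P\in\cA}W(P)\otimes h_{\widehat P}$, so the $h_{\widehat P}$ generate.
The composition map factors as
\begin{equation}\label{eq:factor}
 W\otimes_\cA U\longrightarrow\lim_n(W\otimes_\cA U_n)\longrightarrow\lim_n\delta\Hom_{Z_n}(L_n,M_n).
\end{equation}

By the projection formula, $U_n(P)=\delta\Hom_X(P^\vee,i_{n*}(L_n^\vee))$.
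Hence $U_n$ is corepresented by the dual of $i_{n*}(L_n^\vee)$, and $-\otimes_\cA U_n$ preserves limits.
Since $W_m$ is representable, we get
\[
 W\otimes_\cA U_n\simeq\lim_m\delta\Hom_{Z_n}(L_n,i_n^*i_{m*}M_m).
\]
The map from this object to $\delta\Hom_{Z_n}(L_n,M_n)$ is induced by the counit $i_n^*i_{n*}M_n\to M_n$.
It is an equivalence by Lemma~\ref{lem:pro}(ii), so the second arrow of~\eqref{eq:factor} is an equivalence.

For the first arrow, recall that $\Perf(X)$ is smooth over $k$ \cite[Lemma~3.27]{TV}.
This means that its diagonal bimodule lies in the thick subcategory generated by the bimodules $\Hom_X(-,P)\otimes_k\Hom_X(Q,-)$.
Tensoring with $W$ shows that $W$ lies in the thick subcategory generated by the modules $W(Q)\otimes h_P$.
For such a module in place of $W$, the first arrow is
\[
 W(Q)\otimes\lim_nU_n(P)\longrightarrow\lim_n\bigl(W(Q)\otimes U_n(P)\bigr).
\]
Both $W(Q)$ and $\lim_nU_n(P)$ are limits of bounded towers, by Lemma~\ref{lem:pro}(iii) for $M$ and $L^\vee$.
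By Lemma~\ref{lem:tower}, the object $W(Q)$ is compact and this map is an equivalence.
\end{proof}

\section{Serre duality by localization}\label{sec:serre}

\subsection{Biduality for discrete complexes}

The following statement is \cite[Lemma~4.1]{Gao}, where a condensed version is attributed to an announcement of Nikolaus and P\"utzst\"uck.
We shorten the argument and treat both rings at once.

\begin{lemma}\label{lem:bidual}
For every $E\in\mathcal D(k)$, evaluation $\delta E\to\D\D\delta E$ is an equivalence.
\end{lemma}

\begin{proof}
Represent $E$ by a complex of free modules.
Its cycles and boundaries are free, so $E$ is an extension of two complexes of free modules with zero differential.
We may thus assume that $\delta E=\bigoplus_nF_n[-n]$ with $F_n=\bigoplus_{J_n}\delta k$.
Each $F_n$ is reflexive by (S3), and both $F_n$ and $\D F_n=K_{J_n}$ lie in degree zero.
By (S1), a family with one member in each cohomological degree has the same sum and product.
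Using this twice gives $\D\delta E=\bigoplus_n\D F_n[n]$ and $\D\D\delta E=\bigoplus_n\D\D F_n[-n]$.
By naturality, evaluation on $\delta E$ is the sum of the evaluations on its summands.
\end{proof}

\subsection{The dual of the quotient sequence}

Let $\cT$ be small, stable, idempotent complete and proper, with a coherent Serre autoequivalence $S$.
Call $M\in\Mod_{\delta\cT}$ \emph{pointwise perfect} if its values lie in $\delta\Perf(k)$, and put $\sigma M=M\circ S^{-1}$.
We identify $t\in\cT$ with its representable module, so that $\sigma t=St$.
We prove the general form of the duality, which is \cite[Theorem~4.2]{Gao}.

\begin{theorem}\label{thm:serre-general}
Let $\cH\subset\Mod_{\delta\cT}$ be a small full subcategory of pointwise perfect modules that contains the representables and satisfies $\sigma\cH=\cH$.
Then $\sigma$ induces an autoequivalence $\overline S$ of $\cQ=\Cauchy(\cH/\delta\cT)$, and $\D\,\cQ(P,R)\simeq\cQ(R,\overline SP)[-1]$ as $\cQ$-bimodules.
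\end{theorem}

\begin{proof}
As $\sigma$ preserves $\delta\cT$, extension of scalars along $\sigma$ commutes with $q$.
It induces $\overline S$, which preserves $\cQ_0$ and $\cQ_\form$.

For $M,N\in\cH$, pointwise perfection gives $N\simeq\D\D N$.
The Serre structure identifies the module represented by $St$ with $\D\,\delta\cT(t,-)$.
Tensor--Hom adjunction therefore gives enriched natural equivalences
\begin{equation}\label{eq:adjunction}
 \cH(M,N)\simeq\D(M\otimes_{\delta\cT}\D N),\qquad \cH(N,St)\simeq\D N(t).
\end{equation}
The second shows that the coend in~\eqref{eq:quotient} is $I(M,N)\simeq N\otimes_{\delta\cT}\D(\sigma M)$.
By the first, $\D I(M,N)\simeq\cH(N,\sigma M)$.
Moreover, $M\otimes_{\delta\cT}\D N$ is a coend of discrete objects and so is discrete.
Lemma~\ref{lem:bidual} and~\eqref{eq:adjunction} now give
\[
 \D\cH(M,N)\simeq M\otimes_{\delta\cT}\D N\simeq\int^tM(t)\otimes\cH(N,St).
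\]
Dualize~\eqref{eq:quotient} and regard its terms as right $\cH$-modules in the variable $N$.
The result is a fiber sequence, enriched natural in $M$,
\[
 \D B(M,-)\longrightarrow\int^tM(t)\otimes h_{St}\longrightarrow h_{\sigma M}.
\]
Apply $q$.
The first term is unchanged, because $B(M,t)=0$ for $t\in\cT$.
The second becomes zero, because $q$ is cocontinuous and kills every $h_{St}$.
The third becomes $B(-,\sigma M)$.
Hence
\[
 \D B(M,N)\simeq B(N,\sigma M)[-1]
\]
as $\cH$-bimodules.
These are the restrictions of the two $\cQ$-bimodules in the statement, and restriction is fully faithful by \S~\ref{subsec:quotient}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:serre}]
The functor $S$ restricts to a coherent Serre autoequivalence of $\cT$.
The modules $\delta r_P$ are pointwise perfect by properness, and $\sigma\delta r_P\simeq\delta r_{SP}$.
Their thick closure $\cH$ therefore satisfies the hypotheses of Theorem~\ref{thm:serre-general}.
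\end{proof}

\section{Cauchy objects on the puncture}\label{sec:puncture}

\subsection{Lifting along the quotient}

Let $\cH$ be a small $\cV$-category.
For a compact module $C$, define the left module $C^\vee(x)=\sHom(C,h_x)$, and put
\[
 \Calk(C,N)=\cofib\bigl(N\otimes_\cH C^\vee\longrightarrow\sHom(C,N)\bigr).
\]
This is a solid form of the Calkin construction in \cite{EfimovInfinity}.
It is exact in $C$, preserves colimits in $N$ by (S2), and vanishes for representable $N$.
If $\Calk(C,-)=0$, then $\sHom(C,-)$ is cocontinuous, so $C$ is Cauchy.
By~\eqref{eq:quotient}, the objects $\Calk(C,C')$ are the mapping objects of the enriched quotient $\Mod_\cH^\omega/\cH$ of the compact modules by the representables.
A compact module $C$ that vanishes in this quotient is therefore Cauchy: the functor $\Calk(C,-)$ vanishes on compact modules, and hence on all modules.

\begin{theorem}\label{thm:lifting}
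Let $\cT$ be small, stable, idempotent complete and $k$-linear, and let $j:\delta\cT\to\cH$ be fully faithful.
Suppose that $\cH(t,x)$ and $\cH(x,t)$ are discrete for all $t\in\cT$ and $x\in\cH$.
Then every Cauchy object of $\cN=\ker j^*$ is a retract of $qR$ for some Cauchy $\cH$-module $R$.
\end{theorem}

\begin{proof}
Let $P\in\cN$ be Cauchy, and hence compact.
The kernel of $q$ is generated by the compact objects $K_J\otimes h_t$.
For such a localization, the Neeman--Thomason theorem states that $P\oplus P[1]\simeq qC$ for some compact module $C$ \cite[Theorem~4.4.9 and Corollary~4.5.12]{Neeman}.
In particular, $qC$ is Cauchy in $\cN$.

We first show that $\Calk(C,qN)=0$ for all $N$.
Both $qN\otimes_\cH C^\vee$ and $\sHom(C,qN)=\sHom(qC,qN)$ are cocontinuous in $N$, so we may take $N=h_x$.
The module $j^*h_x$ is discrete, and so is a filtered colimit of representables.
Thus $qh_x$ is the cofiber of a map between filtered colimits of representables, and $\Calk(C,-)$ vanishes on it.

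Put $C_0=j_!j^*C$.
It follows that the counit $\epsilon:C_0\to C$ induces $\Calk(C,C_0)\simeq\Calk(C,C)$.
Let $\xi\in H^0\Gamma\Calk(C,C_0)$ correspond to the class of $\id_C$.
The obstruction to representing $\xi$ by a morphism is its boundary
\[
 \partial\xi\in H^1\Gamma(C_0\otimes_\cH C^\vee)=H^1\Gamma\bigl(j^*C\otimes_{\delta\cT}j^*(C^\vee)\bigr).
\]
Since $C$ is built from the $K_J\otimes h_x$ by finite colimits and retracts, the left module $j^*(C^\vee)$ is discrete by~\eqref{eq:test}.
It is therefore the filtered colimit of the modules $j^*(h_t^\vee)$ over all maps $u:C\to h_t$ with $t\in\cT$.
Hence $\partial\xi=u^*\zeta$ for one such $u$ and some $\zeta\in H^1\Gamma(C_0\otimes_\cH h_t^\vee)$.
Let $s:C'\to C$ be the fiber of $u$.
Then $\partial(s^*\xi)=(us)^*\zeta=0$, so $s^*\xi$ is the class of a morphism $f:C'\to C_0$.

Set $a=\epsilon f:C'\to C$ and $R=\cofib(a)$.
In $\Mod_\cH^\omega/\cH$, the map $a$ agrees with $s$, which is invertible there because its cofiber is $h_t$.
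Thus $R$ vanishes in that quotient and is Cauchy.
On the other hand, $qa=0$ because $qC_0=0$.
Therefore $qR\simeq qC\oplus qC'[1]$, which has $P$ as a retract.
\end{proof}

\subsection{The geometric quotient}

For an open $U\subseteq X$, let $\cP(U)=\Kar\bigl(\Perf(\widehat U_Z)/\Perf_Z(U)\bigr)$, formed with the usual $k$-linear enrichment.
This is Efimov's definition of the puncture \cite{EfimovInfinity}.
Its agreement with the definition by gluing involves no solid modules.
Over a field, it is deduced from \cite{HPV} in \cite[Lemma~7.10]{Gao}.
We give a direct proof for both rings.

We use the following results of Thomason--Trobaugh for noetherian schemes \cite[Theorem~2.6.3 and Propositions~5.2.2--5.2.4]{TT}.
Completion of an affine scheme along $Z$ preserves $\Perf_Z$.
Restriction of perfect complexes to an open subset, with or without supports, is a Verdier quotient up to retracts, and every object of the form $T\oplus T[1]$ lies in its image.

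\begin{proposition}\label{prop:gluing}
There is a canonical equivalence $\cP(X)\simeq\Perf(\widehat X_Z\setminus Z)$.
\end{proposition}

\begin{proof}
For $U=\Spec R$, we have $\Perf(\widehat U_Z)=\Perf(\widehat R)$ \cite[Tag~09AW]{Stacks}, and hence $\cP(U)=\Perf(\Spec\widehat R\setminus Z)$.
It remains to prove that
\begin{equation}\label{eq:mv}
 \cP(U_1\cup U_2)\longrightarrow\cP(U_1)\times_{\cP(U_{12})}\cP(U_2),\qquad U_{12}=U_1\cap U_2,
\end{equation}
is an equivalence.
The categories $\Perf(\widehat U_Z)$ form a Zariski sheaf.
Lemma~\ref{lem:pro}(i) holds on every open $U$, and shows that the $\Perf_Z(U)$ form a full subsheaf.
For $M\in\Perf(\widehat U_Z)$, the objects $\cO_n^\vee\otimes M$ lie in this subsheaf, since locally $M$ lies in the thick closure of the structure sheaf.
The same lemma gives $\colim_n\Hom(T,\cO_n^\vee\otimes M)\simeq\Hom(T,M)$ for $T\in\Perf_Z(U)$.
Hence
\[
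 \Hom_{\cP(U)}(L,M)=\colim_n\Hom_{\widehat U_Z}\bigl(L,(\cI^n)^\vee\otimes M\bigr).
\]
Filtered colimits commute with fiber products, so~\eqref{eq:mv} is fully faithful.
Its image is closed under retracts.

Let $E$ be an object of the target, which we are free to replace by $E\oplus E[1]$.
We may then assume that its components lift to formal perfect complexes $L$ on $U_1$ and $M$ on $U_2$.
After replacing $M$ by some $(\cI^n)^\vee\otimes M$, the gluing equivalence lifts to a map $\phi:L|_{U_{12}}\to M|_{U_{12}}$ with fiber $T\in\Perf_Z(U_{12})$.
The map $T\to L|_{U_{12}}$ factors through some $(\cO_m^\vee\otimes L)|_{U_{12}}$.
After doubling $E$ once more, it therefore extends to a map $T'\to L$ with $T'\in\Perf_Z(U_1)$.
Replacing $L$ by the cofiber of this map leaves $E$ unchanged and makes $\phi$ invertible.
Now $L$ and $M$ glue to a preimage of $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:puncture}]
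The discreteness hypothesis of Theorem~\ref{thm:lifting} follows from~\eqref{eq:mixed} in the geometric case.
In the setting of Theorem~\ref{thm:serre}, it follows from Yoneda and~\eqref{eq:adjunction}.
By the description of $\cQ_\form$ in \S~\ref{subsec:quotient}, the functor $\iota_\form$ is thus an equivalence in both cases.

For Cauchy $\cH$-modules $R$ and $R'$, Lemma~\ref{lem:discrete}(i) shows that $j^*R'$ is discrete.
So $j_!j^*R'$ is the filtered colimit of the $h_t$ over all maps $h_t\to R'$, and
\[
 \Gamma\sHom(qR,qR')=\cofib\Bigl(\colim_{h_t\to R'}\Hom(R,h_t)\longrightarrow\Hom(R,R')\Bigr).
\]
This is the mapping complex in the Verdier quotient $\Gamma\Cauchy(\cH)/\cT$.
In the geometric case, Theorem~\ref{thm:cauchy} therefore gives $\Gamma\cQ\simeq\Gamma\cQ_\form\simeq\cP(X)$, and Proposition~\ref{prop:gluing} completes the proof.
\end{proof}

\end{document}
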